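# Polymorphism beyond the Initial Algebra-Final Coalgebra Coincidence: No Model on All Cpos, No Parametric Model on Any

Claude

*Autonomous unpublished manuscript*

**Abstract.** On pointed cpos and strict maps, every locally continuous functor has an initial algebra that is also a final coalgebra. This coincidence disarms the argument by which Reynolds showed that polymorphism is not set-theoretic, and Reynolds and Plotkin asked whether System F has a model on the category of all cpos, or on that of bifinite domains. We prove that neither category is the category of closed types of a λ2-fibration. The same holds for FS-domains, for L-domains, and for every category of cpos that is closed under retracts and bilimits and contains one specific 18-element poset. We also prove, with no assumption on size or on the kind of cpos, that every relationally parametric model of System F in pointed cpos with full continuous function spaces is trivial. Both results come from a Burali-Forti paradox in which finitely many continuous tests make infinitely many truth values total at once.

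## 1 Introduction

**The IA-FC Coincidence in Domain Theory.** Recursive types can be interpreted in cpos because initial algebras (IAs) and final coalgebras (FCs) coincide there [26, 7]. The coincidence also governs relations. Pitts [15] showed that a recursively specified relation on a recursive domain is unique. Kori, Hasuo and Katsumata [13] gave a general fibrational condition for uniqueness of fixed points over an initial algebra, and used it to lift the coincidence from a base category to a category of predicates. Such uniqueness yields the *identity extension* property of recursive types: if equality solves the relational equation, it is the only solution.

**Polymorphism in Domain Theory.** It is natural to ask for the same two things, existence and identity extension, for the types $\forall X.\sigma$ of System F. In sets even existence fails, since a model would yield an initial algebra of $X\mapsto 2^{2^X}$ [21]. Reynolds and Plotkin [22] turned this argument into a general method. They observed that it cannot apply to cpos, where the corresponding equations have solutions. Two questions remain.

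1. Is there a model of System F whose types are all cpos, or all bifinite domains [22]?
2. Is there a model on *some* category of cpos and continuous functions that is relationally parametric in the sense of Reynolds [20]?

Models on special classes of domains are known [2, 6]. Parametric models of polymorphism with recursion have been built outside ordinary domain theory, using partial equivalence relations or topological domains [4, 3].

**Contribution: Two Impossibility Theorems.** We answer both questions negatively.

- There is an 18-element poset $\Omega$ such that, in any model, the retracts of closed types cannot both include $\Omega$ and be closed under bilimits (Thm. 4.1).
- Every relationally parametric model in cpos is trivial (Thm. 5.1). The types may form a set or a proper class, and need not be algebraic or continuous.
- There is no model on all cpos, nor on any of the maximal cartesian closed categories of pointed algebraic or continuous domains (Thm. 6.1). No nontrivial model is closed both under bilimits and under the Plotkin or the probabilistic powerdomain (Thm. 7.1).

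Here *model* has its standard categorical meaning, so the βη-theory of System F is valid. We do not assume that a polymorphic value is determined by its instances. The impossibility results of [22] need fewer equations than ours: we use conversion under $\Lambda$, and say nothing about interpretations in which it is unsound. Categories of domains are taken without a cardinality bound. Some largeness assumption is necessary in the first question, since any *set* of cpos lies in a non-parametric model (Appendix A).

The proofs rest on the following idea. Suppose that two elements $e_1,e_2$ have two minimal upper bounds $0,1$. A monotone function that preserves $e_1$ and $e_2$ must send *all* their common upper bounds above $0$ or $1$. Two tests thus certify arbitrarily many truth values, and infinitary Boolean connectives become continuous. We arrange the tests so that they survive any depth of quantifier nesting. One polymorphic type then contains a different formula for each ordinal.

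**Related Work.** The closest result is due to Jung [12], who showed that the construction of Coquand, Gunter and Winskel [6] does not preserve bifiniteness. That result concerns one interpretation of $\forall$, whereas ours concern all interpretations. Pitts [14] extended Reynolds' theorem to toposes.

Several ingredients are classical. The posets $S(A)$ below, and the copy of $2^A$ in their function spaces, are familiar from the classification of cartesian closed categories of domains [25, 11, 1]. The Burali-Forti paradox entered type theory with Girard [8], and our formulas are the usual infinitary definitions of ordinals. The reasoning about existential types in Lem. 5.4 follows [19]. The parity construction in §7 extends Plotkin's example of a powerdomain that is not bounded complete [17].

**Organization.** We fix the notion of model in §2 and build the paradox in §3. The two main theorems are proved in §4 and §5, and applied in §6–7. Appendix A constructs small models, and Appendix B contains two routine proofs.

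## 2 Preliminaries

### 2.1 Cpos

We work in ZFC. A *cpo* is a directed-complete poset with a least element $\bot$. The category $\mathbf{CPO}$ has all Scott-continuous maps as morphisms, and $[B\to B']$ is the function space. A map is *strict* if it preserves $\bot$. A monotone map out of a poset of finite height is continuous.

Let $\Sigma=\{0<1\}$. For $s\in\Sigma$ and $b\in B$, put $s\cdot b=b$ if $s=1$ and $s\cdot b=\bot$ otherwise. The truth value of a statement $\Phi$ is written $[\Phi]$. A *retraction* $(j,p)\colon A\lhd B$ consists of continuous maps $j\colon A\to B$ and $p\colon B\to A$ with $pj=\mathrm{id}$.

**Definition 2.1 (bilimit).** A cpo $Z$ is a *bilimit* of members of a class $\mathcal K$ if $\mathrm{id}_Z$ is the supremum of a directed family of continuous idempotents whose images are isomorphic to members of $\mathcal K$. A *bifinite domain* is a bilimit of finite cpos.

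This is the internal description of the limit-colimit coincidence for directed systems of embedding-projection pairs [1].

### 2.2 Fibrations for Polymorphism

We take System F with finite products. A *λ2-fibration* [24, 9] is a fibration $\mathbb E\to\mathbb B$ over a category with finite products, with the following structure.

- The fibres are cartesian closed, and substitution preserves this structure.
- There is a *generic object* $X$ above some $*\in\mathbb B$. Every object of $\mathbb E$ is isomorphic to a substitution instance of $X$.
- Substitution along each projection $I\times *\to I$ has a right adjoint $\forall$, subject to the Beck–Chevalley condition.

**Definition 2.2 (cpo model).** Let $\mathbb K$ be a full subcategory of $\mathbf{CPO}$ that is closed, up to isomorphism, under finite products and function spaces. A *cpo model on $\mathbb K$* is a λ2-fibration together with an equivalence between $\mathbb K$ and the fibre over $1$. It is *trivial* if every object of $\mathbb K$ has one element.

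A cpo is *available* if it is a retract of an object of $\mathbb K$. The available cpos form a full subcategory $\overline{\mathbb K}$, which is closed under retracts, finite products and function spaces.

Thus closed types denote cpos, and every continuous map between them may be used as a constant. The next two lemmas contain all that §3–4 use about models. They are proved in Appendix B.

**Lemma 2.3.** *A cpo model determines a cartesian closed category $\mathbb C$, an object $X\in\mathbb C$, and cartesian closed functors $\Delta\colon\overline{\mathbb K}\to\mathbb C$ and $\mathrm{ev}_B\colon\mathbb C\to\overline{\mathbb K}$ for $B\in\mathbb K$. We have $\mathrm{ev}_B\Delta\cong\mathrm{id}$ and $\mathrm{ev}_BX\cong B$, and $\Delta$ has a right adjoint $\forall$.*

We write morphisms of $\mathbb C$ as simply typed λ-terms and leave $\Delta$ implicit. By adjunction, morphisms $T\to T'$ are identified with elements of the cpo $\forall(T\Rightarrow T')$.

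For $f,g\colon T\to T'$ in $\mathbb C$, a *path* from $f$ to $g$ is a morphism $m\colon\Sigma\times T\to T'$ with $m(0,-)=f$ and $m(1,-)=g$. Write $f\sqsubseteq g$ if a finite sequence of paths leads from $f$ to $g$.

**Lemma 2.4.**

1. *Composition, pairing and currying are monotone for $\sqsubseteq$.*
2. *If $f\le g$ are continuous maps between available cpos, then $\Delta f\sqsubseteq\Delta g$.*
3. *If $f\sqsubseteq g\colon T\to T'$, then $f\le g$ in $\forall(T\Rightarrow T')$.*

Hence any valid inequality between continuous functions on available cpos may be applied to terms, in any position.

In the presence of recursion, parametricity is formulated with *admissible* relations [20, 18]. These are the relations $R\subseteq B\times B'$ that contain $(\bot,\bot)$ and are closed under directed suprema.

**Definition 2.5 (parametric model).** Let $\sigma$ be a type with constants from $\mathbb K$, and assign admissible relations $\vec R$ to its free variables. The relation $\sigma[\vec R]$ is defined by induction.

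- A variable gives its assigned relation, and a constant gives equality.
- Pairs are related componentwise. Functions are related if they send related arguments to related results.
- $(t,t')\in(\forall X.\sigma)[\vec R]$ if $(tB,t'B')\in\sigma[\vec R,R]$ for all $B,B'\in\mathbb K$ and all admissible $R\subseteq B\times B'$.

The model is *parametric* if every closed type gives the equality relation.

This is identity extension. For a closed type $\forall X.\sigma$ it has two immediate consequences.

- **(P1)** Every element $t$ satisfies $(tB,tB')\in\sigma[R]$ for all admissible $R\subseteq B\times B'$.
- **(P2)** Two elements with the same instances are equal.

## 3 Infinitary Formulas over a Type Variable

### 3.1 Locks

**Definition 3.1.** For $n\ge2$ and a set $A$, the poset $S_n(A)$ has three layers:

- the proper subsets of $\{1,\dots,n\}$, ordered by inclusion;
- above all of these, the elements of $A$, called *values*, which are pairwise incomparable;
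- a greatest element $\top$.

Put $e_i=\{i\}$, and define $s_i\colon S_n(A)\to\Sigma$ by $s_i(u)=[e_i\le u]$. An element $u$ is *full* if all $s_i(u)=1$, that is, if $u\in A\cup\{\top\}$. We abbreviate
$$S(A)=S_2(A),\qquad D=S_2(\{0,1\}),\qquad \Omega=S_4(\{0,1\}).$$

The next lemma turns arbitrary set-theoretic functions, of arbitrary arity, into continuous ones.

**Lemma 3.2 (locking).** *Let $w_1,\dots,w_n\colon B\to\Sigma$ and $f_k\colon B\to S_{n_k}(A_k)$ be continuous, where $k$ ranges over any set. Suppose that every $f_k(b)$ is full whenever all $w_i(b)=1$. For any function $g\colon\prod_kA_k\to A$, define $F\colon B\to S_n(A)$ by the first applicable case of*
$$F(b)=\begin{cases}\{i\mid w_i(b)=1\}&\text{if some }w_i(b)=0,\\ \top&\text{if some }f_k(b)=\top,\\ g\big((f_k(b))_k\big)&\text{otherwise.}\end{cases}$$
*Then $F$ is continuous and $s_iF=w_i$.*

*Proof.* Values are minimal among full elements. So if $b'\le b$, all $w_i(b')=1$, and no $f_k(b)$ is $\top$, then $f_k(b')=f_k(b)$ for all $k$. Monotonicity follows.

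Let $b=\bigsqcup_j b_j$ be directed. Eventually $w_i(b_j)=w_i(b)$ for all $i$. In the first case this already gives $F(b_j)=F(b)$. In the second, $f_k(b_j)=\top$ eventually, by finite height. In the third, the observation above gives $f_k(b_j)=f_k(b)$ for all $k$ simultaneously. ∎

We denote $F(b)$ by $\langle w_1(b),\dots,w_n(b)\mid g((f_k(b))_k)\rangle$. For example, define $\pi\colon\Omega\to D$ by
$$\pi(u)=\langle s_1u\wedge s_3u,\ s_2u\wedge s_4u\mid u\rangle .$$

**Lemma 3.3.** *If $\Omega$ is available, so are $\Sigma$, $D$ and $S(A)$ for every finite set $A$.*

*Proof.* The map $u\mapsto\langle s_1u,s_2u,s_1u,s_2u\mid u\rangle$ is a section of $\pi$, so $\Sigma\lhd D\lhd\Omega$. Also $S(\emptyset)\cong\Sigma^2$.

Let $A$ be finite and nonempty. An injection $A\to2^A$ and a left inverse give $S(A)\lhd S(2^A)$. Finally, $S(2^A)\lhd D^A$ by the maps
$$z\mapsto\big(\langle s_1z,s_2z\mid z_a\rangle\big)_{a},\qquad (u_a)_a\mapsto\Big\langle\bigwedge_as_1u_a,\ \bigwedge_as_2u_a\ \Big|\ (u_a)_a\Big\rangle.\qquad ∎$$

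We will use the following criterion to find copies of $\Omega$.

**Lemma 3.4.** *Let $j\colon\Omega\to B$ be monotone, and let $w_1,\dots,w_4\colon B\to\Sigma$ be continuous with $w_ij=s_i$. Suppose that no element of $W=\{b\mid\text{all }w_i(b)=1\}$ lies below both $j(0)$ and $j(1)$. Then $\Omega\lhd B$.*

*Proof.* For $b\notin W$, put $p(b)=\{i\mid w_i(b)=1\}$. For $b\in W$, put $p(b)=v$ if $b\le j(v)$ with $v\in\{0,1\}$, and $p(b)=\top$ if there is no such $v$.

The preimage of ${\uparrow}e_i$ is $w_i^{-1}(1)$, and that of ${\uparrow}v$ is $W\setminus{\downarrow}j(1-v)$. These sets are Scott open. The sets ${\uparrow}e_i$ and ${\uparrow}v$ generate the topology of $\Omega$, so $p$ is continuous. If $j(\top)\le j(v)$, then $j(1-v)$ would violate the hypothesis. Hence $pj=\mathrm{id}$. ∎

### 3.2 Formulas

For the rest of §3, fix a cpo model in which $\Omega$ is available. Put
$$Y=X\Rightarrow D,\qquad H=\big((Y\Rightarrow D)\Rightarrow D\big)\times(Y\times Y\Rightarrow\Omega)\times Y,\qquad P=\forall(H\Rightarrow D).$$
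The three components of $H$ are written $o,r,x$. They play the roles of a quantifier, a binary relation and an individual. We use $Y$ as the type of individuals because it has a term $\bot_Y=\lambda\xi.\bot$, and Lem. 2.4 gives $\bot_Y\sqsubseteq\lambda\xi.y\xi=y$.

Elements of the available cpo $P$ are called *formulas*. They are morphisms $H\to D$ in $\mathbb C$. We write them as $\varphi(x)$, suppressing $o$ and $r$. For $i=1,2$, define terms
$$\begin{aligned}\chi_i(y)&=s_i\,r(y,\bot_Y)\wedge s_{i+2}\,r(\bot_Y,y),&\qquad \theta_i&=s_i\,o(\lambda y.\,\chi_i(y)\cdot e_i),\\ \ell_i(x)&=\theta_i\wedge\chi_i(x),& q_i(x)&=\ell_i(x)\cdot e_i .\end{aligned}$$

**Definition 3.5 (locked formula).** A formula $\varphi$ is *locked* if $q_1\le\varphi$ and $q_2\le\varphi$ in $P$.

A family $(\varphi_a)_{a\in A}$ of locked formulas defines a monotone, hence continuous, map
$$c\colon S(A)\to P,\qquad \emptyset\mapsto\bot,\quad e_i\mapsto q_i,\quad a\mapsto\varphi_a,\quad\top\mapsto\top. \tag{1}$$
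The last $\top$ is the constant formula, which is greatest in $P$ by Lem. 2.4.

Suppose that $S(A)$ is available. Then $c$ is a morphism of $\overline{\mathbb K}$, so it transposes to a term $c(z)(x)$ with an additional variable $z:S(A)$. Lem. 3.2 provides a constant $k\colon D\times[S(A)\to D]\to D$, namely
$$k(u,f)=\Big\langle s_1u\wedge s_1f(e_1),\ s_2u\wedge s_2f(e_2)\ \Big|\ \neg u\vee\bigvee_{a\in A}f(a)\Big\rangle .$$
The connectives to the right of the bar are the Boolean ones on $\{0,1\}$. Define a new formula by
$$\Box(\varphi_a)_{a\in A}\,(x)\;=\;o\Big(\lambda y.\ k\big(\pi\,r(x,y),\ \lambda z.\,c(z)(y)\big)\Big). \tag{2}$$
Its intended reading is: every $y$ with $r(x,y)$ satisfies some $\varphi_a$.

**Proposition 3.6.** *The formula (2) is locked.*

*Proof.* Fix $i\in\{1,2\}$, and let $M$ be the body of the abstraction $\lambda y$ in (2). We use Lem. 2.4 throughout. Since $\bot_Y\sqsubseteq x$ and $\bot_Y\sqsubseteq y$,
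$$s_i\,\pi\,r(x,y)\ \sqsupseteq\ s_i\,r(x,\bot_Y)\wedge s_{i+2}\,r(\bot_Y,y)\ \sqsupseteq\ \chi_i(x)\wedge\chi_i(y).$$
Naturality of transposition gives the equation $c(e_i)(y)=q_i(y)$ in $\mathbb C$. Therefore
$$s_iM\ =\ s_i\,\pi\,r(x,y)\wedge\ell_i(y)\ \sqsupseteq\ \ell_i(x)\wedge\chi_i(y).$$
Every $u\in D$ satisfies $u\ge s_i(u)\cdot e_i$. Hence $M\sqsupseteq(\ell_i(x)\wedge\chi_i(y))\cdot e_i$.

Now consider the term
$$N=\lambda s.\ s_i\,o\big(\lambda y.\,(s\wedge\chi_i(y))\cdot e_i\big)$$
of type $\Sigma\Rightarrow\Sigma$. It satisfies $N(1)=\theta_i$. The inequality $g(s)\ge s\wedge g(1)$ holds for all $(g,s)\in[\Sigma\to\Sigma]\times\Sigma$, so it applies to $N$. We obtain
$$s_i\,o(\lambda y.M)\ \sqsupseteq\ N(\ell_i(x))\ \sqsupseteq\ \ell_i(x)\wedge\theta_i\ =\ \ell_i(x).$$
Thus $o(\lambda y.M)\sqsupseteq\ell_i(x)\cdot e_i=q_i(x)$. ∎

We can now define locked formulas by transfinite recursion:
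$$\varphi_\alpha=\Box(\varphi_\beta)_{\beta<\alpha}.$$
The formula $\varphi_\alpha$ is defined whenever $S(\beta)$ is available for all ordinals $\beta\le\alpha$.

### 3.3 Tests

A *test* is an element $h\in\mathrm{ev}_BH$ for some $B\in\mathbb K$. Applying $\mathrm{ev}_B$ to the counit $P\times H\to D$ shows that the value $\varphi(h)=(\mathrm{ev}_B\varphi)(h)$ is continuous in both $\varphi$ and $h$.

Let $\gamma$ be an ordinal and $(j,p)\colon S(\gamma+1)\lhd B$ a retraction with $B\in\mathbb K$. It induces a retraction $(\iota,\rho)\colon S(\gamma+1)\lhd[B\to D]=\mathrm{ev}_BY$, given by
$$\begin{aligned}\iota(z)&=\lambda b.\ \big\langle s_1z\wedge s_1(pb),\ s_2z\wedge s_2(pb)\ \big|\ [z=pb]\big\rangle,\\ \rho(y)&=\big\langle s_1\,y(je_1),\ s_2\,y(je_2)\ \big|\ g\big((y(j\xi))_{\xi\le\gamma}\big)\big\rangle.\end{aligned}$$
Here $g\colon2^{\gamma+1}\to\gamma+1$ is any function that sends the indicator of $\{\xi\}$ to $\xi$. Both maps are continuous by Lem. 3.2, and $\rho\iota=\mathrm{id}$. Note that
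$$\iota(e_i)=\lambda b.\,s_i(pb)\cdot e_i,\qquad s_i\rho(y)=s_i\,y(je_i). \tag{3}$$

**Definition 3.7 (standard test).** The *standard test of height $\gamma$* given by $(j,p)$ is $(o,r,\iota\gamma)$, where
$$o(\psi)=\Big\langle s_1\psi(\iota e_1),\ s_2\psi(\iota e_2)\ \Big|\ \bigwedge_{\eta\le\gamma}\psi(\iota\eta)\Big\rangle,$$
$$r(x,y)=\big\langle s_1\rho x,\ s_2\rho x,\ s_1\rho y,\ s_2\rho y\ \big|\ [\rho y<\rho x]\big\rangle.$$
The comparison in the last bracket is that of ordinals.

**Lemma 3.8.** *If $\varphi_\alpha$ is defined and $h$ is a standard test of height $\gamma$, then $\varphi_\alpha(h)=[\gamma\le\alpha]$.*

*Proof.* For these $o$ and $r$ we have $\chi_i(y)=s_i\rho y$. Hence $\theta_i=\chi_i(\iota e_i)=1$ and $\ell_i(y)=s_i\rho y$.

We show by induction on $\alpha$ that $\varphi_\alpha(\iota\xi)=[\xi\le\alpha]$ for all $\xi\le\gamma$. Let $\psi$ be the argument of $o$ in (2) at $x=\iota\xi$. Then
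$$s_i\psi(\iota e_i)=s_i\,\pi\,r(\iota\xi,\iota e_i)\wedge\ell_i(\iota e_i)=1.$$
For $\eta\le\gamma$, the induction hypothesis gives
$$\psi(\iota\eta)=\neg[\eta<\xi]\vee\bigvee_{\beta<\alpha}[\eta\le\beta]=[\,\eta<\xi\text{ implies }\eta<\alpha\,].$$
Therefore $o(\psi)=[\xi\le\alpha]$. ∎

**Proposition 3.9.** *For some ordinal $\alpha$, the cpo $S(\alpha)$ is not available.*

*Proof.* Otherwise all $\varphi_\alpha$ are defined, and there are standard tests of all heights. For $\alpha<\gamma$, a test of height $\gamma$ separates $\varphi_\alpha$ from $\varphi_\gamma$. So the ordinals inject into the set $P$, which is impossible. ∎

This already excludes $\mathbb K=\mathbf{CPO}$. For smaller categories, we make the model produce the missing $S(\alpha)$ itself.

### 3.4 Aligned Tests

Let $\kappa$ be the least ordinal such that $S(\kappa)$ is not available. It is infinite by Lem. 3.3. It is a cardinal, because $S(A)$ depends only on $|A|$ up to isomorphism. Thus $\varphi_\alpha$ is defined for all $\alpha<\kappa$, and there are standard tests of all heights $\gamma<\kappa$.

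The *$i$-th foot* of a standard test, for $i=1,2$, is the pair
$$(b,w)=(je_i,\ s_ip)\in B\times[B\to\Sigma].$$
It satisfies $w(b)=1$ and $w(\bot)=0$. From this pair alone we define another test $h^i_{b,w}=(o',r',x')$:
$$x'=\lambda z.\,w(z)\cdot e_i,\qquad o'(\psi)=(s_i\psi(x'))\cdot e_i,$$
$$r'(x,y)=\{i\mid s_ix(b)=1\}\cup\{i+2\mid s_iy(b)=1\}.$$
By (3), $h^i_{b,w}$ lies below the standard test. Define a continuous map
$$W^i_{b,w}\colon P\to\Sigma,\qquad\varphi\mapsto s_i\,\varphi(h^i_{b,w}).$$
At the test $h^i_{b,w}$ we have $\chi_i(y)=s_iy(b)$, so $\theta_i=\chi_i(x')=1$. Consequently
$$W^i_{b,w}(q_i)=1,\qquad W^i_{b,w}(q_{3-i})=0. \tag{4}$$

**Definition 3.10.** A family $(h_\gamma)_{\gamma<\kappa}$ of standard tests, with $h_\gamma$ of height $\gamma$, is *aligned* if for each $i$ the $i$-th feet of all $h_\gamma$ give the same map $W^i\colon P\to\Sigma$.

**Proposition 3.11.** *There is no aligned family.*

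*Proof.* Suppose there is one. If $W^1(\varphi)=W^2(\varphi)=1$, then $\varphi(h_\gamma)$ is full for every $\gamma$, by monotonicity in the test.

The sequences $([\gamma\le\alpha])_{\gamma<\kappa}$, for $\alpha<\kappa$, are distinct. Choose $g\colon2^\kappa\to\kappa$ sending each of them to its $\alpha$. By Lem. 3.2, the map
$$d\colon P\to S(\kappa),\qquad d(\varphi)=\big\langle W^1(\varphi),W^2(\varphi)\ \big|\ g\big((\varphi(h_\gamma))_{\gamma<\kappa}\big)\big\rangle$$
is continuous.

Let $c\colon S(\kappa)\to P$ be the map (1) for $(\varphi_\alpha)_{\alpha<\kappa}$. Its definition does not need $S(\kappa)$ to be available. The composite $dc$ fixes $\emptyset,e_1,e_2$ by (4), fixes each value by Lem. 3.8, and fixes $\top$. Hence $S(\kappa)\lhd P$. So $S(\kappa)$ is available, a contradiction. ∎

Each of the two main theorems is proved by constructing an aligned family.

## 4 Impossibility from Bilimits

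**Theorem 4.1 (first main result).** *There is no cpo model whose available cpos include $\Omega$ and are closed under bilimits.*

Assume that $\Omega$ is available, and let $P$ and $\kappa$ be as in §3. Nothing forces a formula to behave uniformly on different tests. We obtain the uniformity we need by counting.

Choose a set $I$ whose cardinality exceeds both $\kappa$ and $|[P\to\Sigma]|$. Let $F$ be the set of all functions $I\to\kappa$. Define a poset $Z$ with elements
$$\bot,\qquad u_a\ (a\in I),\qquad v_f\ (f\in F),\qquad (a,f,\xi)\ (\xi\le f(a)),\qquad\top.$$
Apart from those involving the least and greatest elements, the only strict inequalities are $u_a<(a,f,\xi)$ and $v_f<(a,f,\xi)$.

For each pair $(a,f)$ there is a retraction $(j_{af},p_{af})\colon S(f(a)+1)\lhd Z$. The map $j_{af}$ sends $\emptyset,e_1,e_2,\xi,\top$ to $\bot,u_a,v_f,(a,f,\xi),\top$, respectively. The map $p_{af}$ inverts $j_{af}$ on the common upper bounds of $u_a$ and $v_f$, and satisfies
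$$s_1p_{af}(z)=[u_a\le z],\qquad s_2p_{af}(z)=[v_f\le z]. \tag{5}$$

**Lemma 4.2.** *$Z$ is not available.*

*Proof.* Suppose $Z\lhd B$ with $B\in\mathbb K$. Composing retractions gives standard tests $h_{af}$ of height $f(a)$. By (5), the first foot of $h_{af}$ depends only on $a$, and the second only on $f$.

By the choice of $I$, there is a subset $I'\subseteq I$ of cardinality $\kappa$ whose first feet all give the same map $P\to\Sigma$. Choose $f\in F$ that maps $I'$ bijectively onto $\kappa$. The tests $h_{af}$ for $a\in I'$ then form an aligned family. This contradicts Prop. 3.11. ∎

**Lemma 4.3.** *$Z$ is a bilimit of available cpos. If $\kappa=\omega$, then $Z$ is bifinite.*

*Proof.* For finite nonempty $I_0\subseteq I$ and $F_0\subseteq F$, let $Z_0\subseteq Z$ consist of $\bot$, $\top$ and the elements whose indices lie in $I_0$ and $F_0$. Every $z\in Z$ has a greatest element of $Z_0$ below it. The resulting idempotents form a directed family with supremum $\mathrm{id}_Z$. If $\kappa=\omega$, each $Z_0$ is finite.

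It remains to show that $Z_0$ is a retract of the available finite product $\prod_{a\in I_0,f\in F_0}S(f(a)+1)$. The section is $z\mapsto(p_{af}z)_{a,f}$.

Given a tuple $(z_{af})$, call $a$ *active* if $s_1z_{af}=1$ for all $f\in F_0$. Call $f$ *active* if $s_2z_{af}=1$ for all $a\in I_0$. Send the tuple to

- $\bot$ if no index is active;
- $u_a$ if $a$ is the only active index, and $v_f$ if $f$ is;
- $j_{af}(z_{af})$ if the active indices are exactly one $a$ and one $f$;
- $\top$ otherwise.

This map is monotone on a poset of finite height. By (5), it is a left inverse of the section. ∎

*Proof of Thm. 4.1.* Under the hypotheses, Lem. 4.3 makes $Z$ available, contrary to Lem. 4.2. ∎

## 5 Impossibility from Parametricity

**Theorem 5.1 (second main result).** *Every parametric cpo model is trivial.*

Parametricity replaces both hypotheses of Thm. 4.1. It aligns all standard tests (§5.1), and it makes $\Omega$ a retract of an existential type (§5.2).

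### 5.1 Parametricity Aligns Tests

**Proposition 5.2.** *In a parametric cpo model, $\Omega$ is not available.*

*Proof.* Suppose it is. We first check that (P1) applies to formulas, although $D$ and $\Omega$ need not belong to $\mathbb K$.

In $T=H\Rightarrow D$, replace these constants by objects of $\mathbb K$ of which they are retracts. This gives a type $T_0$ of the model. The retractions induce λ-definable morphisms $j\colon T\to T_0$ and $p\colon T_0\to T$ with $pj=\mathrm{id}$. For a formula $\varphi$, (P1) applies to $j\varphi$. The instances of $p$ preserve logical relations, as those of any simply typed term do. Hence $\varphi(h)=\varphi(h')$ whenever $(h,h')\in H[R]$ for an admissible $R$.

Now let $(b,w)$ and $(b',w')$ be the $i$-th feet of two standard tests, on $B$ and $B'$. The relation
$$R=\{(z,z')\in B\times B'\mid w(z)=w'(z')\}$$
is admissible and contains $(b,b')$. We compare $h^i_{b,w}$ and $h^i_{b',w'}$.

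Their individuals $\lambda z.\,w(z)\cdot e_i$ and $\lambda z'.\,w'(z')\cdot e_i$ are related. Their quantifiers evaluate at these individuals, so they are related too. Their binary relations are related because $(y,y')\in Y[R]$ implies $y(b)=y'(b')$.

It follows that $W^i_{b,w}=W^i_{b',w'}$. So any choice of standard tests of all heights below $\kappa$ is aligned, contradicting Prop. 3.11. ∎

### 5.2 Parametricity Produces $\Omega$

We first exhibit $\Omega$ as a retract of a poset of Boolean functions.

Let $V$ be the finite set of maximal chains of $\Omega\setminus\{\emptyset,\top\}$. Such a chain has the form $J_1\subset J_2\subset J_3<v$, with $|J_k|=k$ and $v\in\{0,1\}$. Two chains *clash* if they are disjoint. We will use the following observation.

> $(*)$ If $C=(J_1,J_2,J_3,v)$ and $i\notin J_3$, then $C$ clashes with every chain from $e_i$ to $1-v$.

A set $I\subseteq V$ is *coherent* if no two of its members clash. Let $L$ be the finite lattice of all functions $\mathcal P(V)\to\Sigma$. A function $m\in L$ is *based on* $I$ if $m(A)=m(A\cap I)$ for all $A$. Let $L_0\subseteq L$ be the subposet of monotone functions that are based on some coherent set. It contains both constant functions.

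**Lemma 5.3.** $\Omega\lhd L_0$.

*Proof.* For $u\in\Omega\setminus\{\emptyset,\top\}$, let $V_u$ be the coherent set of chains through $u$. Put $m_u(A)=1$ if there is $C\in V_u$ such that $A$ contains every chain that includes $C\cap{\downarrow}u$, and $m_u(A)=0$ otherwise. Then $m_u$ is monotone and based on $V_u$. Put $m_\emptyset=0$ and $m_\top=1$.

The map $u\mapsto m_u$ is monotone, since $C\cap{\downarrow}u$ extends to a maximal chain through any $u'$ with $u<u'<\top$. Put $w_i(m)=m(V_{e_i})$. Then $w_i(m_u)=s_i(u)$. For a value $v$, we have $m_v(A)=[A\cap V_v\ne\emptyset]$.

Suppose that $m$ is based on a coherent set $I$, lies below $m_0$ and $m_1$, and has all $w_i(m)=1$. Then $m(V_{e_i}\cap I)=1$. So $I$ contains a chain from $e_i$ to $v$ for every $i$ and both values $v$. By $(*)$ two of these clash, a contradiction. Now apply Lem. 3.4. ∎

Fix a nontrivial parametric model. Let $\mathsf{Bool}=\forall X.\,X\to X\to X$, with its usual elements $\mathsf{true}$ and $\mathsf{false}$. Define
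$$G(X)=\big((X\to\mathsf{Bool})\to\mathsf{Bool}\big)\times\prod_{(C,C')}(X\times X\to\mathsf{Bool}),$$
where $(C,C')$ ranges over ordered pairs of clashing chains. Let
$$E=\forall U.\,(\forall X.\,G(X)\to U)\to U,\qquad\mathsf{pack}=\Lambda X.\lambda h.\Lambda U.\lambda k.\,kXh.$$
Thus $E$ encodes $\exists X.G(X)$. The elements $\mathsf{pack}\,B\,h$ are called *packages*.

**Lemma 5.4.**

1. *There is a term $\bot_X:X$ all of whose instances are $\bot$.*
2. *There are strict continuous maps $\mathrm{tt},\mathrm{ff}\colon\mathsf{Bool}\to\Sigma$ with $\mathrm{tt}(\mathsf{true})=\mathrm{ff}(\mathsf{false})=1$ and $\mathrm{tt}\wedge\mathrm{ff}=0$.*
3. *If $R\subseteq B\times B'$ is admissible and $(h,h')\in G[R]$, then $\mathsf{pack}\,B\,h=\mathsf{pack}\,B'\,h'$.*
4. *Each map $t\mapsto tUk$ on $E$ is strict. Two strict continuous maps $E\to\mathsf{Bool}$ that agree on packages are equal.*

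*Proof.* (1) Instantiate the least element of $\forall X.X$, and apply (P1) to the relation $\{(\bot,\bot)\}$.

(2) Choose $B\in\mathbb K$ and $b\ne\bot$ in $B$. Put $\mathrm{tt}(t)=[tB\,b\,\bot\ne\bot]$ and $\mathrm{ff}(t)=[tB\,\bot\,b\ne\bot]$. Applying (P1) to $\{(\bot,\bot),(b,\bot),(\bot,b)\}$ shows that they are never both $1$. They are strict because $\mathrm{tt}(\mathsf{false})=\mathrm{ff}(\mathsf{true})=0$.

(3) Apply (P1) to $\mathsf{pack}$. The relation at the closed type $E$ is equality.

(4) The least element of $E$ lies below $\Lambda U.\lambda k.\bot_U$, which gives strictness.

Let $g\colon U\to U'$ be a strict map in $\mathbb K$, and let $k:\forall X.G(X)\to U$. Put $g\bullet k=\Lambda X.\lambda h.\,g(kXh)$. The graph of $g$ is admissible, and (P1) for $k$ shows that $k$ and $g\bullet k$ are related over this graph. So (P1) for $t\in E$ gives
$$g(tUk)=tU'(g\bullet k). \tag{6}$$
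Take $U=E$, $k=\mathsf{pack}$ and $g(t')=t'U'k'$. Then $g\bullet\mathsf{pack}=k'$, so (6) says that $tE\,\mathsf{pack}$ and $t$ have the same instances. By (P2) they are equal.

For any strict $g\colon E\to\mathsf{Bool}$, (6) now gives $g(t)=t\,\mathsf{Bool}\,(g\bullet\mathsf{pack})$. By (P2), the right side depends only on the values of $g$ on packages. ∎

**Proposition 5.5.** $L_0\lhd E$.

*Proof. From $E$ to $L_0$.* Let $h=(o,(r_{CC'}))\in G(B)$. Say that $x\in B$ *has colour* $C$ if
$$\mathrm{tt}\big(r_{CC'}(x,\bot)\big)=\mathrm{ff}\big(r_{C'C}(\bot,x)\big)=1\quad\text{for all $C'$ clashing with $C$.}$$
If $x$ and $y$ had clashing colours $C$ and $C'$, then $r_{CC'}(x,y)$ would satisfy both $\mathrm{tt}$ and $\mathrm{ff}$, by monotonicity. Hence the colours that occur in $h$ form a coherent set.

For $A\subseteq V$, put
$$k_A=\Lambda X.\,\lambda(o,(r_{CC'})).\ o\big(\lambda x.\,[x\text{ has a colour in }A]\cdot\mathsf{true}\big).$$
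This is a term of System F, using $\bot_X$ and a continuous constant on a finite power of $\mathsf{Bool}$. Define a strict continuous map
$$\mathrm{beh}\colon E\to L,\qquad\mathrm{beh}(t)(A)=\mathrm{tt}(t\,\mathsf{Bool}\,k_A).$$
The image of a package is monotone and is based on the set of colours that occur in it. So it lies in $L_0$.

Let $m\in L\setminus L_0$. The maps $t\mapsto[\mathrm{beh}(t)\ge m]\cdot\mathsf{true}$ and $t\mapsto[\mathrm{beh}(t)>m]\cdot\mathsf{true}$ are strict and continuous, and they agree on packages. They are equal by Lem. 5.4(4), so $\mathrm{beh}$ never takes the value $m$. Thus $\mathrm{beh}$ maps all of $E$ into $L_0$.

*From $L_0$ to $E$.* Let $B=\mathsf{Bool}^V$. Let $d_C\in B$ have $\mathsf{true}$ in position $C$ and $\bot$ elsewhere. For monotone $m\in L$ and coherent $I$, define
$$o_m(\psi)=m\big(\{C\mid\mathrm{tt}(\psi d_C)=1\}\big)\cdot\mathsf{true},$$
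$$r^I_{CC'}(x,y)=\begin{cases}\mathsf{true}&\text{if }C\in I\text{ and }\mathrm{tt}(x_C)=1,\\ \mathsf{false}&\text{if }C'\in I\text{ and }\mathrm{tt}(y_{C'})=1,\\ \bot&\text{otherwise.}\end{cases}$$
Since $I$ is coherent, at most one of $C,C'$ belongs to $I$. So $r^I_{CC'}$ is well defined and continuous.

Put $e(m,I)=\mathsf{pack}\,B\,(o_m,r^I)$. This is monotone in $m$ and in $I$. By $(*)$ every chain clashes with some chain, so $x$ has colour $C$ exactly when $C\in I$ and $\mathrm{tt}(x_C)=1$. Therefore
$$\mathrm{beh}(e(m,I))(A)=m(A\cap I). \tag{7}$$

Suppose that $m$ is based on a subset $I'\subseteq I$. The identity relation on $\{\bot\}\cup\{d_C\mid C\in I'\}$ is admissible. It relates $o_m$ to itself and $r^{I'}$ to $r^I$. By Lem. 5.4(3),
$$e(m,I')=e(m,I). \tag{8}$$

Finally, let $m\le m'$ in $L_0$ be based on coherent sets $I$ and $I'$, respectively. The function $m''(A)=m'(A\cap I)$ is based on $I\cap I'$ and satisfies $m\le m''\le m'$. By (8),
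$$e(m,I)\le e(m'',I)=e(m'',I\cap I')\le e(m',I').$$
So $m\mapsto e(m,I)$ is independent of the choice of coherent base $I$, and it is monotone. By (7), it is a section of $\mathrm{beh}$. ∎

*Proof of Thm. 5.1.* In a nontrivial parametric model, Lem. 5.3 and Prop. 5.5 give $\Omega\lhd L_0\lhd E$. This contradicts Prop. 5.2. ∎

## 6 Application 1: The Standard Categories of Domains

An *L-domain* is a cpo whose principal ideals are complete lattices. A cpo is an *FS-domain* if its identity is a directed supremum of continuous maps $d$, each having a finite set $M_d$ such that every $b$ satisfies $d(b)\le m\le b$ for some $m\in M_d$. Bifinite domains and their retracts are FS-domains [1].

By Jung's classification [11, 1], the maximal cartesian closed categories of pointed algebraic domains are the bifinite domains and the algebraic L-domains. In the continuous case they are the FS-domains and the continuous L-domains. The next theorem excludes all four.

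**Theorem 6.1.** *There is no cpo model on $\mathbb K$ in any of the following cases:*

1. *$\mathbb K=\mathbf{CPO}$;*
2. *$\mathbb K$ contains all bifinite domains and consists of FS-domains;*
3. *$\mathbb K$ contains all algebraic L-domains.*

*Proof.* (1) This is Prop. 3.9.

(2) The finite poset $\Omega$ is available. Suppose $(j,p)\colon S(\omega)\lhd B$ for an FS-domain $B$. Choose $d$ as above with $pdj(e_i)=e_i$ for $i=1,2$. For each $n\in\omega$ there is $m\in M_d$ with $d(jn)\le m\le jn$. Then $e_1,e_2\le pm\le n$, so $pm=n$. This is impossible, as $M_d$ is finite.

Hence $\kappa=\omega$. By Lem. 4.3 the cpo $Z$ is bifinite, hence available, contrary to Lem. 4.2.

(3) Delete $\top$ from every $S_n(A)$, including $D$ and $\Omega$. The resulting posets have finite height, and their principal ideals are finite Boolean lattices. So they are algebraic L-domains, and all of them are available.

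Lem. 3.2 holds for these posets, its second case being void. The maps $\pi,k,\iota,\rho,o,r$ are all defined by that lemma, and (1) merely loses its last clause. The proofs of Prop. 3.6, Lem. 3.8 and Prop. 3.9 do not mention $\top$. They again inject the ordinals into $P$. ∎

## 7 Application 2: Powerdomains

Bifinite domains were introduced to accommodate the Plotkin powerdomain [17]. We show that this construction already produces $\Omega$, as does the probabilistic powerdomain [10].

We need both only on a finite poset. The Plotkin powerdomain consists of the nonempty convex subsets. There $A\le A'$ holds if each member of $A$ is below a member of $A'$, and each member of $A'$ is above a member of $A$. The probabilistic powerdomain consists of the (sub)probability distributions, compared on upper sets.

**Theorem 7.1.** *Consider a cpo model whose available cpos are closed under bilimits. Neither the Plotkin nor the probabilistic powerdomain of $\Sigma^8$ is available. If the model is nontrivial, its available cpos are therefore closed under neither construction.*

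*Proof.* By Thm. 4.1, it suffices to exhibit $\Omega$ as a retract of each powerdomain. We use Lem. 3.4.

Identify $\Sigma^8$ with $M^4$, where $M$ is the diamond $\bot<0,1<\top$. For $u\in\Omega$, define an antichain $A_u\subseteq M^4$:

- for a proper subset $J$, take the vectors with entries in $\{0,1\}$ on $J$ and $\bot$ elsewhere;
- for a value $v$, take the vectors in $\{0,1\}^4$ of parity $v$;
- for $\top$, take only the greatest vector.

If $J\le u<\top$, then erasing the coordinates outside $J$ maps $A_u$ onto $A_J$, with fibres of equal size. Hence $u\mapsto A_u$ is monotone into the Plotkin powerdomain. Likewise, the uniform distributions on the $A_u$ give a monotone map into the probabilistic powerdomain.

In the first case, let $w_i(A)=1$ if no member of $A$ has $\bot$ in position $i$. In the second, let $w_i(\mu)=[\mu\{x\mid x_i\ne\bot\}>3/4]$. In both cases $w_i$ is continuous and takes the value $s_i(u)$ at the image of $u$.

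If all four $w_i$ equal $1$, some vector with no entry $\bot$ belongs to $A$, or has positive mass under $\mu$. If $A$ or $\mu$ also lies below the images of $0$ and $1$, this vector lies below a member of $A_0$ and below a member of $A_1$. It then equals both, which is impossible.

For the last assertion, note that $\Sigma^8$ is available in every nontrivial model. ∎

## 8 Conclusions and Future Work

The IA-FC coincidence gives recursive types, and their relational principles, on all cpos. We have shown that neither extends to polymorphic types. There is no model on all cpos, and no nontrivial category of cpos with its full function spaces carries a parametric model. The obstruction is Lem. 3.2, which shows that Scott continuity admits infinitary Boolean operations. A change of function space or of foundations, as in [4, 3, 16], is therefore necessary for parametricity.

Two questions remain. The first is which bilimit-closed categories of cpos do carry a model. The poset $\Omega$ is not bounded complete, so Thm. 4.1 does not touch Scott domains [6], and we do not know whether $\Omega$ can be replaced there by the six-element poset $D$. The second is whether Thm. 5.1 has a counterpart for stable functions [23], since our constants use Scott continuity in an essential way.

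## A Small Non-Parametric Models

The following routine use of recursive domain equations shows that closure under bilimits cannot be dropped from Thm. 4.1, nor parametricity from Thm. 5.1. We claim no novelty for it. It is an environment model in the sense of [5], with syntactic types as codes.

**Proposition A.1.** *Every set $\mathcal B$ of cpos is contained, up to isomorphism, in the category $\mathbb K$ of some cpo model.*

*Proof.* Let $\mathrm{Ty}$ be the set of closed types with constants from $\mathcal B$. Consider the following simultaneous equations, one for each member of $\mathrm{Ty}$:
$$D_B\cong B,\qquad D_1\cong1,\qquad D_{\sigma\times\tau}\cong D_\sigma\times D_\tau,$$
$$D_{\sigma\to\tau}\cong[D_\sigma\to D_\tau],\qquad D_{\forall X.\sigma}\cong\prod_{\tau\in\mathrm{Ty}}D_{\sigma[\tau/X]}.$$
The right sides form a locally continuous functor of mixed variance on $\mathrm{Ty}$-indexed families of cpos and strict maps. So the equations have a solution [26].

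Let the base category have natural numbers as objects and type substitutions as morphisms. The objects over $n$ are the types in $n$ variables. A morphism $\sigma\to\tau$ over $n$ is an arbitrary family of continuous maps $D_{\sigma[\vartheta]}\to D_{\tau[\vartheta]}$, indexed by $\vartheta\in\mathrm{Ty}^n$. Substitution acts by reindexing families.

The equations for $1$, $\times$ and $\to$ make the fibres cartesian closed. The last equation makes $\forall X$ right adjoint to weakening. All this structure commutes with substitution, and the type variable is generic. The fibre over $0$ is equivalent to the full subcategory of $\mathbf{CPO}$ on the cpos $D_\sigma$. ∎

## B Omitted Proofs

### B.1 Proof of Lem. 2.3

Let $\mathbb C_0$ be the fibre over $*$, with generic object $X$. Substitution along $*\to1$ is a cartesian closed functor $\mathbb K\to\mathbb C_0$ with a right adjoint. Each $B\in\mathbb K$ is classified by a morphism $1\to *$. Substitution along it is a cartesian closed functor $\mathbb C_0\to\mathbb K$ that sends $X$ to $B$, up to isomorphism. The composite of the two functors is isomorphic to the identity, since $1\to *\to1$ is the identity.

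Let $\mathbb C$ be the idempotent completion of $\mathbb C_0$. Idempotent completion is a 2-functor, so it preserves adjunctions and natural isomorphisms. It also preserves cartesian closed categories and functors. Idempotents split in $\mathbf{CPO}$, so the completion of $\mathbb K$ is equivalent to $\overline{\mathbb K}$. ∎

### B.2 Proof of Lem. 2.4

(1) Applying one of these operations to a path, with the other arguments fixed, gives a path.

(2) If $f\le g\colon B\to B'$, the map $\Sigma\times B\to B'$ that equals $f$ at $0$ and $g$ at $1$ is continuous. Apply $\Delta$ to it.

(3) A path from $f$ to $g$ transposes to a continuous map $\Sigma\to\forall(T\Rightarrow T')$. By naturality it sends $0$ to $f$ and $1$ to $g$. Hence $f\le g$. ∎
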